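\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ee}{\varepsilon}
\newcommand{\conv}{{\mathrm{conv}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[The reverse Loomis-Whitney inequality for mean width]{A short proof of the reverse Loomis-Whitney inequality for mean width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 52A40; secondary: 60E15}
\keywords{convex body, mean width, cross-polytope, Loomis-Whitney inequality, Betke-McMullen conjecture, Gaussian measure}

\begin{abstract}
Campi, Gardner, and Gronchi proved a conjecture of Betke and McMullen: for $n\ge 3$, the regular coordinate cross-polytopes are the only compact convex sets in $\R^n$ that minimize the ratio of mean width to the sum of the mean widths of the projections on the coordinate hyperplanes. We give a short proof, including the equality condition, that treats all dimensions at once. It uses one Gaussian integration by parts, Euler's identity, and Chebyshev's inequality for monotone functions of one variable.
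\end{abstract}

\maketitle

\section{Introduction}

In 1949, Loomis and Whitney \cite{LooW49} bounded the volume of a Borel set $A\subset\R^n$ by the volumes of its projections on the coordinate hyperplanes:
$$
\cH^n(A)^{n-1}\le \prod_{i=1}^n \cH^{n-1}(A|e_i^{\perp}).
$$
(Notation is collected in Section~\ref{prelim}.) For convex sets, their inequality has dual, local, and reverse forms, for which one may consult \cite{AloB20}, \cite{CGrG16}, \cite{Mey88}, and the survey \cite{GKZ23}.

Our subject is the analogue for the first intrinsic volume $V_1(K)$ of a compact convex set $K$, a constant multiple of its mean width. Betke and McMullen \cite[Conjecture~3]{BetM83} proposed both an upper and a lower bound for $V_1(K)$ in terms of the numbers $V_1(K|e_i^\perp)$. The upper bound, attained by coordinate boxes, was obtained by Campi and Gronchi \cite{CamG11}. The lower bound is
\begin{equation}\label{BM}
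V_1(K)\ge c_0\sum_{i=1}^n V_1(K|e_i^\perp),\qquad c_0=\frac{V_1(C^n)}{nV_1(C^{n-1})},
\end{equation}
where $C^n$ is the standard cross-polytope. Together with its equality condition, it is the main theorem of Campi, Gardner, and Gronchi \cite[Theorem~4.1]{CGG16}.

The proof in \cite{CGG16}, the only earlier one known to us, reduces (\ref{BM}) to the monotonicity of an average of the support function over slices of a spherical simplex. That monotonicity is immediate for $n=3$. In higher dimensions it takes up a long appendix, with three changes of variables, separate arguments for $n=4$ and $n=5$, and an induction for $n\ge 6$.

Here we estimate instead the loss $V_1(K)-V_1(K|e_i^\perp)$. Integration by parts writes it as a Gaussian average of the $i$th partial derivative of a symmetrized support function. When the losses are added, Euler's identity removes the derivatives and leaves a weight that depends only on the largest coordinate. Once that coordinate is fixed the others are independent, so the monotonicity we need can be checked one variable at a time.

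We take two ideas from \cite{CGG16}: averaging over symmetries of the cube, and comparing with the cross-polytope by an inequality of Chebyshev type. The Gaussian formula for $V_1$ is due to Sudakov \cite{Sud76}; see Ambrus \cite{Amb12} for its use in another extremal problem for cross-polytopes. The one-variable identity (\ref{parts}) is standard, and is familiar, for instance, from Myerson's work on auctions \cite{Mye81}. Inequality (\ref{mlr}) is an instance of the classical fact that a monotone likelihood ratio gives a stochastic ordering \cite{Leh55}. Lemma~\ref{summand} follows from Shephard's theorem \cite{She63} that polytopes with triangular 2-faces are indecomposable. All these facts are proved below in the form required, and no result of \cite{CGG16} is used.

Section~\ref{prelim} sets up the Gaussian formulas, Section~\ref{main} contains the proof, and Section~\ref{problems} recalls a stronger inequality that the method does not reach.

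\section{Preliminaries}\label{prelim}

\subsection{Notation and basic facts}
Let $o$ be the origin and $e_1,\dots,e_n$ the standard basis of $\R^n$, $n\ge 2$, and let $\|x\|_\infty=\max_i|x_i|$. Orthogonal projection of a point or set on $e_i^\perp$ is indicated by $|e_i^\perp$, and $\cH^k$ is $k$-dimensional Hausdorff measure. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense.

Throughout, $K$ is a nonempty compact convex subset of $\R^n$. It is determined by its support function $h_K(x)=\max_{y\in K}x\cdot y$, which is convex, Lipschitz, and positively homogeneous of degree 1. We have $h_{K|e_i^\perp}(x)=h_K(x|e_i^\perp)$. The first intrinsic volume is
\begin{equation}\label{V1}
V_1(K)=\frac{1}{\kappa_{n-1}}\int_{S^{n-1}}h_K(u)\,d\cH^{n-1}(u),
\end{equation}
where $\kappa_{n-1}$ is the volume of the unit ball in $\R^{n-1}$. It does not depend on the dimension of the ambient space, and for a segment it is the length; see \cite{Sch93}. We put $V_1(\emptyset)=0$.

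Let $C^n=\conv\{\pm e_1,\dots,\pm e_n\}$. The \emph{regular coordinate cross-polytopes} are the sets $z+aC^n$ with $z\in\R^n$ and $a>0$. Such a set has support function $z\cdot x+a\|x\|_\infty$.

We need \emph{Chebyshev's inequality}. Let $\nu$ be a probability measure on an interval, let $u$ be $\nu$-integrable, and let $v$ be bounded. If $u$ and $v$ are both decreasing, then
\begin{equation}\label{Cheb}
\int uv\,d\nu\ge\int u\,d\nu\int v\,d\nu,
\end{equation}
and if one is increasing and the other decreasing, the reverse inequality holds. Both statements follow by integrating $(u(s)-u(t))(v(s)-v(t))$ with respect to $\nu\times\nu$.

\subsection{Gaussian averages}
Let $G$ be a standard Gaussian vector in $\R^n$. By (\ref{V1}) and polar coordinates, $V_1(K)$ is a constant multiple of $\E h_K(G)$, and the case $K=[-e_1,e_1]$ shows that the constant is $\sqrt{2\pi}$. Put
$$
X=(|G_1|,\dots,|G_n|)\quad\text{and}\quad M=\max_i X_i.
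$$
The coordinates of $X$ are independent, with density $\varphi(t)=\sqrt{2/\pi}\,e^{-t^2/2}$ on $(0,\infty)$. Define
\begin{equation}\label{fK}
f_K(x)=2^{-n}\sum_{\ee\in\{-1,1\}^n}h_K(\ee_1x_1,\dots,\ee_nx_n).
\end{equation}
This function is convex, Lipschitz, positively homogeneous of degree 1, and even in each variable. Hence it is nonnegative and increasing in each variable on $[0,\infty)^n$. The signs of the $G_i$ are uniformly distributed and independent of $X$, so
\begin{equation}\label{Gauss}
V_1(K)=\sqrt{2\pi}\,\E f_K(X)\quad\text{and}\quad V_1(K|e_i^\perp)=\sqrt{2\pi}\,\E f_K(X|e_i^\perp).
\end{equation}

Finally, for $t>0$ let
\begin{equation}\label{w}
w(t)=\frac{1}{t\varphi(t)}\int_t^\infty\varphi(s)\,ds=\int_1^\infty e^{-t^2(r^2-1)/2}\,dr.
\end{equation}
The second expression shows that $w$ is strictly decreasing. Also, $tw(t)=\int_0^\infty e^{-ts-s^2/2}\,ds$ is bounded, which makes all the expectations below finite.

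\section{The Betke-McMullen conjecture}\label{main}

\begin{thm}\label{mainthm}
Let $n\ge 3$. Every nonempty compact convex set $K$ in $\R^n$ satisfies \eqref{BM}, with equality if and only if $K$ is a singleton or a regular coordinate cross-polytope. Thus among sets with $\dim K\ge 1$, the ratio
$$
\frac{V_1(K)}{\sum_{i=1}^nV_1(K|e_i^\perp)}
$$
is minimal precisely for the regular coordinate cross-polytopes.
\end{thm}

The inequality comes from the first two of the following lemmas, which are valid for $n\ge 2$. The third serves only to identify the extremal sets. It fails in the plane, where every rectangle with sides parallel to $e_1\pm e_2$ gives equality in (\ref{BM}).

\begin{lem}\label{loss}
If $f=f_K$, then
$$
\sum_{i=1}^n\E\left[f(X)-f(X|e_i^\perp)\right]\ge\E\left[w(M)f(X)\right],
$$
with equality if and only if $f=a\|\cdot\|_\infty$ for some $a\ge 0$.
\end{lem}

\begin{proof}
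For a Lipschitz function $u$ on $[0,\infty)$, Fubini's theorem and (\ref{w}) give
\begin{equation}\label{parts}
\int_0^\infty(u(s)-u(0))\varphi(s)\,ds=\int_0^\infty u'(t)\int_t^\infty\varphi(s)\,ds\,dt=\int_0^\infty w(t)\,t\,u'(t)\varphi(t)\,dt.
\end{equation}
Applying this in the $i$th variable, with the others held fixed, we get
$$
\E\left[f(X)-f(X|e_i^\perp)\right]=\E\left[w(X_i)X_i\,\partial_if(X)\right].
$$
The convex function $f$ is differentiable almost everywhere, and Euler's identity $\sum_ix_i\partial_if(x)=f(x)$ holds wherever it is differentiable. Therefore the difference between the two sides of the asserted inequality is
$$
\sum_{i=1}^n\E\left[\big(w(X_i)-w(M)\big)X_i\,\partial_if(X)\right].
$$
Each term is nonnegative, because $X_i\le M$, $w$ is decreasing, and $\partial_if\ge 0$ on $(0,\infty)^n$.

As $w$ is strictly decreasing, equality holds if and only if, for each $i$, we have $\partial_if(x)=0$ for almost all $x\in(0,\infty)^n$ with $x_i<\|x\|_\infty$. This is the case when $f=a\|\cdot\|_\infty$. Conversely, if the condition holds, then on the open convex cone $\{x: 0<x_i<x_k\text{ for all }i\neq k\}$ the Lipschitz function $f$ depends on $x_k$ alone. Letting the other coordinates tend to $x_k$, we find that $f(x)=ax_k$ on this cone, where $a=f(1,\dots,1)$. The union of the $n$ cones is dense in $[0,\infty)^n$, and $f$ is continuous and even in each variable, so $f=a\|\cdot\|_\infty$.
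\end{proof}

\begin{lem}\label{corr}
Let $\lambda=\E[Mw(M)]/\E M$. If $f=f_K$, then
$$
\E\left[w(M)f(X)\right]\ge\lambda\,\E f(X),
$$
and equality holds when $f=a\|\cdot\|_\infty$.
\end{lem}

\begin{proof}
For $t>0$, let $\rho_t$ be the probability measure on $[0,1]$ with density proportional to $e^{-t^2y^2/2}$. Given $M=t$, one coordinate of $X/t$, chosen uniformly, equals 1, and the others are independent with distribution $\rho_t$. By homogeneity, $\E[f(X)\mid M=t]=t\psi(t)$, where
$$
\psi(t)=\frac1n\sum_{k=1}^n\int_{[0,1]^{n-1}}f(y_1,\dots,y_{k-1},1,y_{k+1},\dots,y_n)\prod_{i\neq k}d\rho_t(y_i).
$$

The bounded function $\psi$ is decreasing. Indeed, if $0<s<t$, the density $r=d\rho_t/d\rho_s$ is a positive multiple of $e^{-(t^2-s^2)y^2/2}$ and so is decreasing. For each increasing function $u$ on $[0,1]$, Chebyshev's inequality then gives
\begin{equation}\label{mlr}
\int u\,d\rho_t=\int ur\,d\rho_s\le\int u\,d\rho_s\int r\,d\rho_s=\int u\,d\rho_s.
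\end{equation}
Since $f$ is increasing in each variable, we may use (\ref{mlr}) to replace $\rho_t$ by $\rho_s$ in one variable after another, obtaining $\psi(t)\le\psi(s)$.

Now define a probability measure $\nu$ on $(0,\infty)$ by $\int u\,d\nu=\E[Mu(M)]/\E M$. Both $w$ and $\psi$ are decreasing, so (\ref{Cheb}) yields
$$
\frac{\E[w(M)f(X)]}{\E M}=\int w\psi\,d\nu\ge\int w\,d\nu\int\psi\,d\nu=\lambda\,\frac{\E f(X)}{\E M}.
$$
If $f=a\|\cdot\|_\infty$, then $f(X)=aM$, and equality holds by the definition of $\lambda$.
\end{proof}

\begin{lem}\label{summand}
Let $n\ge 3$ and $a\ge 0$. Then $f_K=a\|\cdot\|_\infty$ if and only if $K=z+aC^n$ for some $z\in\R^n$.
\end{lem}

\begin{proof}
Sufficiency is clear, since the average in (\ref{fK}) removes the term $z\cdot x$. Suppose that $f_K=a\|\cdot\|_\infty$. Let $P=\{\pm e_1,\dots,\pm e_n\}$ and for $p\in P$, let $N_p=\{x:x\cdot p=\|x\|_\infty\}$. These convex cones cover $\R^n$. On $N_p$, the convex functions in (\ref{fK}) have a linear sum, so each of them is also concave there, and hence linear. Thus $h_K(x)=v_p\cdot x$ on $N_p$, for some $v_p\in\R^n$.

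If $p,q\in P$ and $e_j$ are mutually orthogonal, then $p+q$ and $p+q+e_j$ lie in $N_p\cap N_q$. Consequently,
\begin{equation}\label{walls}
(v_p-v_q)\cdot(p+q)=0\quad\text{and}\quad (v_p-v_q)\cdot e_j=0.
\end{equation}
Since $n\ge 3$, two distinct members of $P\cap e_j^\perp$ are either orthogonal or both orthogonal to a third member. By the second equation in (\ref{walls}), $v_p\cdot e_j$ therefore has the same value $z_j$ for all $p\in P\cap e_j^\perp$. With $z=(z_1,\dots,z_n)$, this means that $v_p=z+a_pp$ for some $a_p\in\R$. The first equation in (\ref{walls}) now says that $a_p=a_q$ whenever $p\cdot q=0$, so all the $a_p$ have a common value $b$. Hence $h_K(x)=z\cdot x+b\|x\|_\infty$ on $\R^n$, and (\ref{fK}) shows that $b=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By (\ref{Gauss}) and Lemmas~\ref{loss} and~\ref{corr},
$$
nV_1(K)-\sum_{i=1}^nV_1(K|e_i^\perp)\ge\sqrt{2\pi}\,\E\left[w(M)f_K(X)\right]\ge\lambda V_1(K).
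$$
Thus
$$
\sum_{i=1}^nV_1(K|e_i^\perp)\le(n-\lambda)V_1(K),
$$
with equality if and only if $f_K=a\|\cdot\|_\infty$ for some $a\ge 0$. By Lemma~\ref{summand}, this happens exactly when $K$ is a singleton or a regular coordinate cross-polytope. Taking $K=C^n$, whose projections are copies of $C^{n-1}$, we see that $n-\lambda=1/c_0$.
\end{proof}

The version for sections, \cite[Corollary~4.7]{CGG16}, follows at once.

\begin{cor}
If $n\ge 3$, then
$$
V_1(K)\ge c_0\sum_{i=1}^nV_1(K\cap e_i^\perp),
$$
with equality if and only if $K$ is a singleton or $K=aC^n$ for some $a>0$.
\end{cor}

\begin{proof}
Since $K\cap e_i^\perp\subset K|e_i^\perp$, the inequality follows from Theorem~\ref{mainthm}. Equality holds if and only if $K=z+aC^n$, $a\ge 0$, and $V_1(K\cap e_i^\perp)=aV_1(C^{n-1})$ for each $i$. The section $(z+aC^n)\cap e_i^\perp$ is a copy of $(a-|z_i|)C^{n-1}$ if $|z_i|\le a$ and is empty otherwise. So the last condition means that $a=0$ or $z=o$.
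\end{proof}

\section{An open problem}\label{problems}

The following question comes from the case $m=1$ of \cite[Problem~7.3]{CGG16}.

\begin{prob}
{\em Let $n\ge 3$. Does every compact convex set $K$ in $\R^n$ satisfy
$$
V_1(K)^2\ge nc_0^2\sum_{i=1}^nV_1(K|e_i^\perp)^2\,?
$$}
\end{prob}

By the Cauchy-Schwarz inequality, this would imply (\ref{BM}). The proof above controls only the sum of the losses $V_1(K)-V_1(K|e_i^\perp)$, and we do not know the answer.

\begin{thebibliography}{99}

\bibitem{AloB20}
D.~Alonso-Guti\'errez and S.~Brazitikos, Reverse Loomis-Whitney inequalities via isotropicity, arXiv:2001.11876.

\bibitem{Amb12}
G.~Ambrus, Extremal cross-polytopes and Gaussian vectors, arXiv:1208.5923.

\bibitem{BetM83}
U.~Betke and P.~McMullen, Estimating the sizes of convex bodies from projections, {\em J. London Math. Soc.} (2) {\bf 27} (1983), 525--538.

\bibitem{CGG16}
S.~Campi, R.~J.~Gardner, and P.~Gronchi, Reverse and dual Loomis-Whitney-type inequalities, {\em Trans. Amer. Math. Soc.} {\bf 368} (2016), 5093--5124. Numbering follows arXiv:1311.7076.

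\bibitem{CGrG16}
S.~Campi, P.~Gritzmann, and P.~Gronchi, On the reverse Loomis-Whitney inequality, arXiv:1607.07891.

\bibitem{CamG11}
S.~Campi and P.~Gronchi, Estimates of Loomis-Whitney type for intrinsic volumes, {\em Adv. Appl. Math.} {\bf 47} (2011), 545--561.

\bibitem{GKZ23}
A.~Giannopoulos, A.~Koldobsky, and A.~Zvavitch, Inequalities for sections and projections of convex bodies, arXiv:2302.04347.

\bibitem{Leh55}
E.~L.~Lehmann, Ordered families of distributions, {\em Ann. Math. Statist.} {\bf 26} (1955), 399--419.

\bibitem{LooW49}
L.~H.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, {\em Bull. Amer. Math. Soc.} {\bf 55} (1949), 961--962.

\bibitem{Mey88}
M.~Meyer, A volume inequality concerning sections of convex sets, {\em Bull. London Math. Soc.} {\bf 20} (1988), 151--155.

\bibitem{Mye81}
R.~B.~Myerson, Optimal auction design, {\em Math. Oper. Res.} {\bf 6} (1981), 58--73.

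\bibitem{Sch93}
R.~Schneider, {\em Convex Bodies: The Brunn-Minkowski Theory}, Cambridge University Press, Cambridge, 1993.

\bibitem{She63}
G.~C.~Shephard, Decomposable convex polyhedra, {\em Mathematika} {\bf 10} (1963), 89--95.

\bibitem{Sud76}
V.~N.~Sudakov, Geometric problems in the theory of infinite-dimensional probability distributions, {\em Trudy Mat. Inst. Steklov.} {\bf 141} (1976).

\end{thebibliography}

\end{document}
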